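\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf On the Cauchy problem for the defocusing dDS-II system: solvability of the nonlinear Riemann--Hilbert problem and the time of wave breaking}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The nonlinear Riemann--Hilbert problem for the dispersionless Davey--Stewartson II (dDS-II) system is known to produce solutions if its unique solvability is assumed. For the defocusing system on a nonzero background, we prove solvability under an explicit bound on the spectral datum. We then construct the spectral datum of any small, localized, analytic perturbation of a constant state, and so solve the Cauchy problem. Every such nonzero perturbation breaks in finite time. For amplitude $\eps$ the breaking time is $(\tau_*+o(1))\eps^{-2}$, where $\tau_*$ is given explicitly by the Radon transform of the data. The breaking occurs on a wave front shaped as an astroid.
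\end{abstract}

\section{Introduction}

The Davey--Stewartson system \cite{DS} governs the modulation of wave packets on water of finite depth. With $z=x+iy$, its defocusing DS-II version reads
\[
i\hbar q_t+\hbar^2(q_{zz}+q_{\bar z\bar z})=q\,\Re V,\qquad V_{\bar z}=(|q|^2)_z .
\]
Setting $q=\sqrt u\,e^{iS/\hbar}$ and letting $\hbar\to0$ gives the defocusing dDS-II system
\begin{equation}\label{dds}
\begin{gathered}
u_t+2(uS_z)_z+2(uS_{\bar z})_{\bar z}=0,\qquad S_t+S_z^2+S_{\bar z}^2+\phi=0,\\
\phi=\Re V,\qquad V_{\bar z}=u_z .
\end{gathered}
\end{equation}
Its integrable structure goes back to Konopelchenko \cite{Kon}. Yi \cite{Yi} wrote it as the commutation of the vector fields $L_1=\partial_{\bar z}-\{H_1,\cdot\}$ and $L_2=\partial_t-\{H_2,\cdot\}$, where $\{f,g\}=f_\lambda g_z-f_zg_\lambda$ and
\[
H_1=S_{\bar z}-\frac{u}{4\lambda},\qquad
H_2=\lambda^2-2S_z\lambda-\frac{\bar V}2-S_{\bar z}^2+\frac{uS_{\bar z}}{2\lambda}-\frac{u^2}{16\lambda^2}.
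\]

For Lax pairs of vector fields, Manakov and Santini developed a formal inverse scattering transform, whose inverse step is a nonlinear RH (Riemann--Hilbert) problem. They used it to describe the breaking of small waves for the dispersionless KP and Toda equations \cite{MS1,MS2,MS3}. The transform was justified for the Pavlov equation by Grinevich, Santini and Wu \cite{GSW,Wu}. There the Lax pair contains no $\lambda$-derivative and small waves do not break. For dispersionless KP, Grinevich and Santini \cite{GS} constructed holomorphic eigenfunctions away from the real axis.

For dDS-II, Klein and Roidot \cite{KR} observed breaking numerically and asked whether the nonlinear RH approach applies. Yi \cite[Proposition 3]{Yi} formulated an RH problem with a reality constraint. He showed that it yields real solutions \emph{provided} that the problem and its linearization are uniquely solvable and that two closure conditions hold. He left open the Cauchy problem, the longtime behavior and wave breaking. The extension to the dDS hierarchy in \cite{YHTX} also starts from a given solution of the RH problem. By other methods, the eikonal problem was solved for large spectral parameter in \cite{AKMM}, and the limit $\hbar\to0$ was justified for analytic data and short times in \cite{CG}.

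We treat Yi's three open problems for the initial data
\begin{equation}\label{data}
u_0=4+\eps U,\qquad S_0=\eps\Phi .
\end{equation}
Any positive background can be scaled to $4$. We call $U,\Phi$ \emph{admissible} if they are real on $\R^2$, extend holomorphically to a domain $\{\mathbf x\in\C^2:|\Im\mathbf x|<\beta_0\jb{\Re\mathbf x}\}$, and decrease there faster than any power. Here $\jb{s}=(1+|s|^2)^{1/2}$. Finite sums of polynomials times Gaussians are admissible. Let
\[
\widehat U(\theta,s)=\int_\R U\big(e^{-i\theta}(s/2+iy)\big)\,dy
\]
be the Radon transform, and put
\begin{equation}\label{RAG}
\begin{gathered}
R=\tfrac18\widehat U-\tfrac12\partial_s\widehat\Phi,\qquad
A(\theta,s)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{R_s(\theta,s')}{s-s'}\,ds',\\
G(\theta,\sigma)=\frac{\cos2\theta}{\pi}\int_\R A(\theta,\sigma-y^2\cos2\theta)\,dy .
\end{gathered}
\end{equation}
Our main result is Proposition 3. For admissible $(U,\Phi)\ne0$ and small $\eps>0$, the solution of \eqref{dds}, \eqref{data} is given by an RH problem throughout its lifespan $T_\eps$. It ends in a gradient catastrophe, and
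\begin{equation}\label{life}
\boxed{\ \lim_{\eps\to0}\eps^2T_\eps=\tau_*:=\frac1{24\,(\max G_\sigma)^2}\in(0,\infty).\ }
\end{equation}
No solvability assumption is made. To our knowledge, neither a solution of the Cauchy problem by this method nor a law for the breaking time was previously known for dDS-II.

Formula \eqref{life} has the form of the lifespan laws of John, H\"ormander and Alinhac for quasilinear wave equations \cite{Hor,Ali}. Those theorems do not cover \eqref{dds}, which is nonlocal. Moreover, its linear wave front is the astroid
\begin{equation}\label{astroid}
z=t\,\omega(\theta),\qquad \omega(\theta)=e^{-3i\theta}-3e^{i\theta}.
\end{equation}
At the cusps, linear waves in general decay like $t^{-1/3}$ instead of $t^{-1/2}$. Part of the proof is to show that breaking does not occur earlier there.

We borrow several ideas. Following LeBrun and Mason \cite{LM}, we view the RH problem as a problem for holomorphic discs with boundary on a totally real surface. We construct the discs from Bishop's equation \cite{Bis}. Lemma 2 is a case of automatic transversality \cite{HLS}, and the generating function in Proposition 1 is a standard tool for dispersionless hierarchies \cite{TT}.

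Section 2 solves the RH problem. Section 3 constructs the spectral datum of \eqref{data} and proves uniqueness for the Cauchy problem. Section 4 proves \eqref{life} and finds the longtime profile. Section 5 lists what remains open.

\section{The nonlinear Riemann--Hilbert problem for the defocusing dDS-II system}

\subsection{Formulation and solvability}

Let $\mathbb T=\R/2\pi\mathbb Z$. The spectral datum is a smooth real function $F(\theta,s)$ on $\mathbb T\times\R$ such that, with the operator norm on the Hessian,
\begin{equation}\label{kappa}
\sup|\nabla F|<\infty,\qquad \kappa:=\sup\|D^2F\|<1 .
\end{equation}
Put $X=(-F_s,F_\theta)$ and consider the surface
\[
\Gamma_F=\{W=(\Theta,\Sigma)\in(\C/2\pi\mathbb Z)\times\C:\ \Im W=X(\Re W)\}.
\]
In the coordinates $(\theta,s)=\Re W$, we have on $\Gamma_F$
\begin{equation}\label{exact}
\Im(\Sigma\,d\Theta)=d(F-sF_s),\qquad \Im(d\Theta\wedge d\Sigma)=0 .
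\end{equation}
Let $\mathcal O$ be the space of functions holomorphic in $1<|p|\le\infty$, continuous up to $|p|=1$, and purely imaginary at $\infty$.

\head{Problem RH$(z,t)$.} Find $k=pe^{ia(p)}$ with $a\in\mathcal O$, and $m$ holomorphic in $1<|p|<\infty$ and continuous up to $|p|=1$, such that
\begin{equation}\label{RH}
W:=(-i\log k,\ km)\in\Gamma_F\quad(|p|=1),\qquad m=2tk+z+O(p^{-2})\quad(p\to\infty).
\end{equation}

The potentials are read off from the expansion $k=rp+k_0+k_1p^{-1}+\cdots$, in which $r>0$:
\begin{equation}\label{pot}
u=4r^2,\qquad S_z=-k_0,\qquad V=4rk_1 .
\end{equation}
Since $\Re(ia)=F_s$ on the circle $p=e^{i\vartheta}$,
\begin{equation}\label{cj}
r=e^{c_0},\quad k_0=2rc_1,\quad k_1=2r(c_2+c_1^2),\qquad
c_j=\frac1{2\pi}\int_0^{2\pi}F_s(\Re W)\,e^{ij\vartheta}d\vartheta .
\end{equation}

\head{Remark 1.} The eigenfunctions of \cite[Proposition 3]{Yi} correspond to $(\psi_1^-,\psi_2^-)=(ik,m/2)$, with $\lambda=rp$. For analytic $F$, Schwarz reflection in $\Gamma_F$ gives the jump map of that proposition near $\Gamma_F$. It obeys the reality constraint, and its Jacobian is $1$ by \eqref{exact}. Problem \eqref{RH} also makes sense for nonanalytic $F$. The datum $F=0$ gives $u=4$, $S_z=0$.

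\medskip
We write $p=e^{i\zeta}$ with $\Im\zeta\le0$ and $\vartheta=\Re\zeta$. A prime denotes $d/d\zeta$. Let $\mathcal P\cong\R^5$ be the space of real trigonometric polynomials $P=\sum_{|j|\le2}P_je^{ij\zeta}$. Every solution of \eqref{RH} has the form
\begin{equation}\label{split}
W=(\zeta,P(\zeta))+h,\qquad P\in\mathcal P,\quad h=(a,b)\in\mathcal O^2 .
\end{equation}
We first prescribe $P$ instead of $(z,t)$.

\head{Lemma 1.} \emph{For each $P\in\mathcal P$ there is exactly one map $W=W_P$ of the form \eqref{split} with boundary values in $\Gamma_F$. It is smooth in $(P,\zeta)$ up to the boundary, and real analytic in $P$ if $F$ is real analytic.}

\head{Proof.} Let $\mathcal H$ be the conjugation operator, which sends the boundary values of $\Im h$ to those of $\Re h$ for $h\in\mathcal O$. Its norm on $L^2(\mathbb T)$ is $1$. With $f=\Re h$ and $w_P=(\vartheta,P(\vartheta))$, the boundary condition becomes
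\begin{equation}\label{bishop}
f=\mathcal H\,X(w_P+f).
\end{equation}
The right side is a contraction in $L^2$ with constant $\kappa$, for every $P$. The translate $f(\cdot+\alpha)$ solves the equation with $w_P(\cdot+\alpha)$. Hence $\|f(\cdot+\alpha)-f\|_2\le C|\alpha|$, so $f\in H^1$.

Put $B=DX(w_P+f)\in H^1$. If $e\in H^1$ and $e-\nu\mathcal HBe=g$ with $0\le\nu\le1$, then
\[
(1-\kappa)\|e\|_2\le\|g\|_2,\qquad (1-\kappa)\|e'\|_2\le\|g'\|_2+\|B'\|_2\|e\|_\infty .
\]
Interpolating $\|e\|_\infty$ gives $\|e\|_{H^1}\le C\|g\|_{H^1}$. By continuity in $\nu$, the operator $I-\mathcal HB$ is invertible on $H^1$. The implicit function theorem shows that $(P,\alpha)\mapsto f(\cdot+\alpha)\in H^1$ is smooth, and analytic if $F$ is. \fin

Expand the second component of $W_P$ at infinity as
\[
\Sigma=2tk^2+zk+t_0+O(p^{-1}).
\]
The number $t_0=\frac1{2\pi}\oint\Sigma\,d\Theta$ is real by \eqref{exact}. This defines a smooth map
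\[
\Pi:\mathcal P\to\C\times\C\times\R,\qquad \Pi(P)=(z,t,t_0),
\]
and RH$(z,t)$ is equivalent to the closure condition $\Pi(P)=(z,t,0)$. Comparing coefficients gives
\begin{equation}\label{closure}
P_2=2tr^2,\qquad P_1=r(z+4tk_0),\qquad P_0=t_0+\Re(2tk_0^2+zk_0+tV).
\end{equation}
We call $P$, or the corresponding solution, \emph{regular} if $W_P'\ne0$ throughout $\Im\zeta\le0$.

\head{Lemma 2.} \emph{The map $\Pi$ is proper and onto. Its differential is invertible at every regular $P$.}

\head{Proof.} By \eqref{cj}, the numbers $r,k_0,k_1$ are bounded independently of $P$. So \eqref{closure} gives $\|P\|\le C|\Pi(P)|$. This holds uniformly for the data $\nu F$, $0\le\nu\le1$, and for $\nu=0$ the map $\Pi$ is a linear isomorphism. Thus $\Pi$ is proper and has nonzero degree, so it is onto.

Let a dot denote the derivative in a direction $\dot P$ at fixed $p$. Put $Q=\dot\Sigma\,\Theta'-\dot\Theta\,\Sigma'$. By \eqref{exact}, $Q$ is real on the circle. Since $\Theta'=pk_p/k$, at infinity we have $Q=p\,\partial_p(\dot t\,k^2+\dot z\,k)+\dot t_0+O(p^{-1})$. With the notation $E^*(p)=\overline{E(1/\bar p)}$, reflection gives
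\begin{equation}\label{Q}
Q=\dot t_0+E+E^*,\qquad E=2\dot t\,r^2p^2+r(\dot z+2\dot t\,k_0)\,p .
\end{equation}
Suppose that $P$ is regular and $d\Pi(\dot P)=0$. Then $Q=0$, so $\dot W=\gamma W'$ with $\gamma$ holomorphic. On the circle both $\dot W$ and $W'$ are images of real vectors under the invertible matrix $I+iDX$, so $\gamma$ is real there. Also $\gamma(\infty)=\dot a(\infty)$ is purely imaginary. Hence $\gamma=0$ and $\dot P=0$. \fin

\subsection{Real solutions of the dDS-II system}

\head{Proposition 1.} \emph{Under \eqref{kappa}, RH$(z,t)$ has a solution for every $(z,t)\in\C\times\R$. A solution belongs to a $C^1$ family $P(z,t)$ of solutions if and only if it is regular. The family is then smooth and locally unique, and \eqref{pot} defines a solution of \eqref{dds} with $u>0$ and $S$ real.}

\head{Proof.} Lemma 2 gives existence, and the family through a regular solution. Conversely, for any $C^1$ family, the derivatives in $x$ and $y$ give in \eqref{Q}
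\begin{equation}\label{Qxy}
Q=r(p+p^{-1})\qquad\text{and}\qquad Q=ir(p-p^{-1}).
\end{equation}
These functions have no common zero, so $W'$ has no zero.

It remains to derive \eqref{dds}. Since $t_0=0$, the form $m\,dk$ has a single-valued primitive in $|p|\ge1$,
\[
g=tk^2+zk+g_1k^{-1}+g_2k^{-2}+\cdots .
\]
By \eqref{exact}, $\Re(m\,dk)=d(sF_s-F)$ on $\Gamma_F$. Therefore the real function
\begin{equation}\label{Sdef}
S:=2(sF_s-F-\Re g)\big|_{|p|=1}
\end{equation}
depends only on $(z,t)$.

For a variation of $(z,t)$ put $B=\dot g-m\dot k$. Near infinity this is the derivative of $g$ at fixed $k$. It is holomorphic in $1<|p|<\infty$, and $\Re B=-\dot S/2$ on the circle. Let $B_+$ and $B_0$ be the parts of $\dot t\,k^2+\dot z\,k$ of positive and of zero degree in $p$. Then $B-B_+-B_0+B_+^*$ vanishes at infinity and has constant real part on the circle. Hence
\[
B=B_++B_0-B_+^*,\qquad \dot S=-2\Re B_0 .
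\]
The second identity gives $S_z=-k_0$ and $S_t=-2\Re k_0^2-\Re V$. This is the second equation of \eqref{dds}.

Put $\lambda=rp$. The first identity gives, at fixed $k$,
\[
g_z=\lambda+k_0,\qquad g_{\bar z}=-\frac u{4\lambda},\qquad
g_t=(k^2)_{\ge0}-\frac{u\bar k_0}{2\lambda}-\frac{u^2}{16\lambda^2},
\]
where $(\cdot)_{\ge0}$ is the polynomial part in $\lambda$. Write $k=\lambda+k_0+\frac V4\lambda^{-1}+\gamma\lambda^{-2}+\cdots$ and compare powers of $k$:
\[
\begin{gathered}
g_{1,z}=-\tfrac14V,\qquad g_{1,\bar z}=-\tfrac14u,\qquad
g_{2,z}=-\gamma-\tfrac14k_0V,\qquad g_{2,\bar z}=-\tfrac14uk_0,\\
g_{1,t}=-2\gamma-\tfrac12k_0V-\tfrac12u\bar k_0=2g_{2,z}-\tfrac12u\bar k_0 .
\end{gathered}
\]
The first two relations give $V_{\bar z}=u_z$. Applying $\partial_{\bar z}$ to the last one gives $u_t=2(uk_0)_z+2(u\bar k_0)_{\bar z}$, which is the first equation of \eqref{dds}. \fin

\section{The direct problem and uniqueness}

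\subsection{Construction of the spectral datum}

The linear integral equation for the eigenfunctions of $L_1$ loses a derivative at each iteration. We solve instead for the map that straightens the complex characteristics of $L_1$. Its equation has no such loss.

\head{Proposition 2.} \emph{Let $U,\Phi$ be admissible and let $\eps$ be small. There is a real analytic $F=F^\eps$ with}
\begin{equation}\label{sym}
|\partial_\theta^i\partial_s^j\nabla F|\le C_{ij}\,\eps\,\jb s^{-1-j},\qquad \sup|F_s-\eps A|\le C\eps^2,
\end{equation}
\emph{such that, for all $z$ near $0$, RH$(z,0)$ has a solution with $4r^2=u_0(z)$ and $-k_0=\partial_zS_0(z)$.}

\head{Proof.} \emph{Step 1: the straightening map.} Replace $\bar z$ by an independent variable $\tilde z$. In the coordinates $(\lambda,M,\tilde z)$, where $M=z+\tilde z\lambda^{-2}$,
\begin{equation}\label{ham}
L_1=\partial_{\tilde z}+\eps(K_M\partial_\lambda-K_\lambda\partial_M),\qquad
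K=\Big(\Phi_{\tilde z}-\frac U{4\lambda}\Big)(M-\tilde z\lambda^{-2},\tilde z).
\end{equation}
For a function $\psi=(\eta,\xi)$ of $(z,\tilde z,k)$, set
\[
\Lambda=k+\eta,\qquad M=z+k^{-2}(\tilde z+\xi),\qquad Z=M-\tilde z\Lambda^{-2}.
\]
The map $\Psi(z,\tilde z,k)=(Z,\tilde z,\Lambda)$ carries $D_k=\partial_{\tilde z}-k^{-2}\partial_z$ to $L_1$ if
\[
D_k\psi=\eps Y,\qquad Y=(Y_1,Y_2)=(K_M,-k^2K_\lambda)(\Lambda,M,\tilde z).
\]
We have $|Z-z|\le C|\psi|\jb{\tilde z}$. So, for small $\psi$, for $|k|>1/2$ and for $(z,\tilde z)$ in a thinner cone, $Y$ is holomorphic in $(z,\tilde z,1/k,\psi)$. It decreases rapidly in $(z,\tilde z)$, together with its derivatives.

For $\tilde z=\bar z$ and $|k|>1$, the operator $D_k$ has the fundamental solution $1/\big(\pi(z+k^{-2}\bar z)\big)$. We look for $\psi$ as its convolution with $\eps Y$. Use the coordinates
\[
k=e^{\rho+i\theta},\qquad z=z_0+\mu e^{-i\theta}(x_1+ix_2),\qquad \tilde z=\tilde z_0+\mu e^{i\theta}(x_1-ix_2).
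\]
The equation becomes
\begin{equation}\label{int}
\psi(x_1,x_2)=\frac{\eps\mu e^{i\theta}}{\pi(1+e^{-2\rho})}\iint\frac{Y(x_1',x_2')\,dx_1'dx_2'}{x_1-x_1'+i(x_2-x_2')\tanh\rho}.
\end{equation}
At $\rho=0$ the kernel is understood as its limit. We allow all $\rho\ge0$ and all complex parameters with $|\Im\theta|,|z_0|,|\tilde z_0|,|\mu-1|<\beta$, for a small fixed $\beta$. The parameters are called \emph{real} if $\theta,\mu\in\R$ and $\tilde z_0=\bar z_0$.

Convolution in $x_1$ with the kernel in \eqref{int} is a Fourier multiplier of modulus at most $2\pi$. So the integral operator is uniformly bounded from $L^1(\R_{x_2};H^1_{x_1})$ to $C_b(\R_{x_2};H^1_{x_1})$. Hence \eqref{int} is a contraction on a ball of radius $C\eps$ in the latter space. The Picard iterates starting from $0$ converge uniformly. They have the following properties, which pass to the limit:
\begin{itemize}
\item they are holomorphic in $(\theta,z_0,\tilde z_0,\mu)$;
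\item for each $x_2$ they are continuous in $\rho\ge0$, by dominated convergence;
\item for real parameters they depend only on $(z,k)$, and they are holomorphic in $1<|k|\le\infty$.
\end{itemize}

Evaluate at $x_1=x_2=0$. On $|k|=1$ the result agrees with a function holomorphic in an annulus, namely the one given by $\rho=0$ and complex $\theta$. Thus $\psi$ extends holomorphically to $|z|,|\tilde z|<\beta$, $e^{-\beta}<|k|\le\infty$, and $\psi=O(\eps)$ there. At $k=\infty$ we have $Z=z$ and $Y_1=\Phi_{z\bar z}$, so
\begin{equation}\label{inf}
\eta|_{k=\infty}=\eps\Phi_z .
\end{equation}

\emph{Step 2: two identities.} Take real parameters and $|k|>1$. Then $D_k$ is elliptic, so $\psi$ is smooth in $z$ with bounded derivatives, and $Y$ is a Schwartz function of $z$. Hence $\psi,\psi_k=O(|z|^{-1})$ and $\psi_z,\psi_{\bar z}=O(|z|^{-2})$.

The Jacobian $J=\Lambda_kM_z-\Lambda_zM_k$ satisfies $D_kJ=0$, because \eqref{ham} is Hamiltonian. So it is an entire function of $z+k^{-2}\bar z$. It tends to $1$ at infinity, and therefore $J=1$. Next,
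\[
\eps\,\partial_z\big[K(\Lambda,M,\bar z)\big]=\eps Y_1+k^{-2}(\xi_z\eta_{\bar z}-\eta_z\xi_{\bar z}).
\]
Integration over the plane gives $\iint Y_1=0$. This persists for $\rho=0$ by continuity, and for complex parameters by analyticity. Likewise $J=1$ on the whole domain found in Step 1.

\emph{Step 3: the incoming map.} For $\rho=0$, equation \eqref{int} gives $\partial_{x_2}\psi=\eps Y\,\partial_{x_2}\tilde z$. So $x_2\mapsto(\Lambda,M,\tilde z)$ runs along a characteristic of \eqref{ham}. As $x_2\to-\infty$, the function $\psi$ tends in $H^1$ to
\begin{equation}\label{minus}
(\eta_-,\xi_-)=\frac{\eps\mu e^{i\theta}}{2\pi}\int\frac{\mathcal Y(x_1')\,dx_1'}{x_1-x_1'-i0},\qquad \mathcal Y=\int Y\,dx_2 .
\end{equation}
Here $\jb{x_1}^2\mathcal Y$ is bounded in $H^1$, and $\int\mathcal Y_1=0$. Multiplying \eqref{minus} by $x_1$ and by $x_1^2$, we find
\[
\xi_-=O(\eps\jb{x_1}^{-1}),\qquad \eta_-=O(\eps\jb{x_1}^{-2}).
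\]
For real parameters these limits depend only on
\[
\Theta=\theta,\qquad \Sigma=kz+\tilde z/k=e^{i\theta}z_0+e^{-i\theta}\tilde z_0+2\mu x_1 .
\]
The complex parameters continue them holomorphically, with the same bounds, to a domain $|\Im\Theta|<\beta'$, $|\Im\Sigma|<\beta'\jb{\Re\Sigma}$. On this domain define
\[
\mathcal S(\Theta,\Sigma)=(-i\log\Lambda_-,\ \Lambda_-M_-),\qquad \Lambda_-=k+\eta_-,\quad M_-=\Sigma k^{-1}+\xi_-k^{-2},
\]
where $k=e^{i\Theta}$. Then $\mathcal S-\mathrm{id}=O(\eps\jb\Sigma^{-1})$.

We need a second description of $\mathcal S$. Start a characteristic of \eqref{ham} at a point with $z,\tilde z$ small and $\lambda$ near some $p$ with $|p|=1$. Let $\tilde z$ range over a thin conic neighborhood of the ray $ip\,\R_+$. As long as $(\lambda,M)$ stays near its initial value, the derivatives of $K$ decrease rapidly in $\tilde z$. So the solution $(\lambda,M)$ is holomorphic in this neighborhood, changes by $O(\eps)$, and has a single limit at infinity.

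For small $\Sigma$, the map $\mathcal S$ is $\Psi$ followed by this limit. Both maps are symplectic at fixed $\tilde z$, the first because $J=1$. By analytic continuation, $\mathcal S$ preserves $d\Theta\wedge d\Sigma$ everywhere.

\emph{Step 4: the function $F$.} In $|\Im W|<\beta'/2$, the set $\Im\mathcal S=0$ is a graph $\Im W=X(\Re W)$. Indeed, $X(w)$ is found by contraction from
\[
\mathcal S(w+iX)=\bar{\mathcal S}(w-iX),\qquad \bar{\mathcal S}(W):=\overline{\mathcal S(\bar W)} .
\]
This equation is holomorphic in $(w,X)$. So $X$ is holomorphic and $O(\eps\jb s^{-1})$ in a smaller domain of the same shape. Cauchy's estimates give the first bound of \eqref{sym} for $X$.

The form $d\Theta\wedge d\Sigma$ is real on the graph, which means that $X_2\,d\theta-X_1\,ds$ is closed. Its period vanishes, as we see by letting $s\to\infty$. Hence it equals $dF$ for some $F$, and the graph is $\Gamma_F$.

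For real $\theta$ and $z_0=\tilde z_0=0$, $\mu=1$, we have
\[
\mathcal Y_1=\partial_s\big(\partial_s\widehat\Phi-\tfrac14\widehat U\big)+O(\eps)=-2R_s+O(\eps)
\]
in $H^1$, where $s=2x_1$. Also $F_s=-X_1=-\Re(\eta_-/k)+O(\eps^2)$. Now \eqref{minus} gives $F_s=\eps A+O(\eps^2)$.

\emph{Step 5: the solution at $t=0$.} Fix a small $Z$ and put $\tilde z=\bar Z$, $\lambda=\frac12\sqrt{u_0(Z)}\,p$ for $|p|\ge1$. Since $\Psi-\mathrm{id}=O(\eps)$ on the domain of Step 1, the equation $\Psi(z,\tilde z,k)=(Z,\tilde z,\lambda)$ defines holomorphic functions $z(p),k(p)$. Put $m=z+\tilde zk^{-2}$. By \eqref{inf},
\[
k=\lambda-\eps\Phi_z(Z)+O(p^{-1}),\qquad m=Z+\bar Z\lambda^{-2}-\xi k^{-2}=Z+O(p^{-2}).
\]
Moreover $k/p=1+O(\eps)$, so $k=pe^{ia}$ with $a\in\mathcal O$.

It remains to check the boundary condition. With $\tilde\lambda=u_0/(4\lambda)$, the flow of $i\lambda L_1$ is
\[
\dot{\tilde z}=i\lambda,\quad \dot z=-i\tilde\lambda,\quad
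\dot\lambda=i\eps\big(\lambda\Phi_{z\tilde z}-\tfrac14U_z\big),\quad
\dot{\tilde\lambda}=-i\eps\big(\tilde\lambda\Phi_{z\tilde z}-\tfrac14U_{\tilde z}\big).
\]
It preserves the real locus $\tilde z=\bar z$, $\tilde\lambda=\bar\lambda$. For $|p|=1$ the point $(Z,\bar Z,\lambda)$ lies on this locus. Its trajectory goes to infinity inside the conic neighborhood of Step 3, because $\lambda=p+O(\eps)$ along it. On the trajectory,
\[
|\lambda|^2=u_0/4\to1,\qquad \Im(\lambda M)=(1-4/u_0)\Im(\lambda z)\to0 .
\]
Thus $\mathcal S(-i\log k,km)$ is real, that is, $(-i\log k,km)\in\Gamma_F$. \fin

\subsection{Uniqueness of classical solutions}

A solution of \eqref{dds} on $\C\times[0,T)$ is called \emph{classical} if $S\in C^2$ and $u,V\in C^1$, and if on each $\C\times[0,T']$ with $T'<T$:
\begin{itemize}
\item $\inf u>0$, and the first derivatives of $u,S_z,V$ are bounded;
\item $u-4$, $S_z$ and $V$ are $O(\jb z^{-1/2})$.
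\end{itemize}

\head{Lemma 3.} \emph{A classical solution is determined by $(u,S)$ at $t=0$.}

\head{Proof.} Put $v=S_z$ and $\mathcal T=\partial_t+2v\partial_z+2\bar v\partial_{\bar z}$. Then
\[
\mathcal Tu+4u\Re v_z=0,\qquad \mathcal Tv+\tfrac12(V_z+u_{\bar z})=0 .
\]
Let $(\alpha,\beta,\gamma)$ be the difference of $(u,v,V)$ for two solutions. We have $(\bar\beta)_z=\beta_{\bar z}$ and $\gamma_{\bar z}=\alpha_z$. Therefore $\bar\beta\gamma_z=(\bar\beta\gamma)_z-(\beta\gamma)_{\bar z}+\beta\alpha_z$. For $e=\alpha^2+4u|\beta|^2$ this gives
\[
\mathcal Te+4u\Re\big[2(\alpha\beta)_z+(\bar\beta\gamma)_z-(\beta\gamma)_{\bar z}\big]=O(e).
\]
Multiply by $w=\jb z^{-3/2}$ and integrate by parts. The boundary terms vanish by the assumed decay, and we obtain
\[
\iint we(t)\le C\int_0^t\!\!\iint w\,(e+|\gamma|^2).
\]
By Liouville's theorem, $\gamma$ is the Beurling transform of $\alpha\in L^5$. This transform is bounded on $L^2(w)$, since $w$ is an $A_2$ weight \cite{CF}. Gronwall's lemma gives $\alpha=\beta=\gamma=0$. The equation for $S_t$ then determines $S$. \fin

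\section{The Cauchy problem and wave breaking}

From now on $F=F^\eps$ is the datum of Proposition 2, with $(U,\Phi)\ne0$. It satisfies \eqref{kappa} for small $\eps$. By Proposition 1, breaking corresponds to a zero of $W'$, so our task is to locate these zeros.

\subsection{Estimates for large $z$ and $t$}

For real $\vartheta$ write $s(\vartheta)=\Re\Sigma(\vartheta)$.

\head{Lemma 4.} \emph{Fix $N$. Suppose that $0<d\le1$ and}
\[
|P^{(j)}(\vartheta)|\le Nd^{-j}\jb{s(\vartheta)}\qquad(j=1,2,3,\quad|\vartheta-\vartheta_0|\le d).
\]
\emph{If $\eps\le\eps_N$, then $\partial_y[h(\vartheta_0+yd)]$ has norm at most $C_N\eps$ in $C^{1,1/2}$ of the half disc $|y|\le\frac12$, $\Im y\le0$.}

\head{Proof.} Regard $f=\Re h$ and $g=\Im h$ as functions of $y$. In this proof primes refer to $y$. By the maximum principle, $|g|\le C\eps$ in the half plane. On $[-1,1]$ we differentiate $g=X(w_P+f)$. The powers of $\jb s$ in \eqref{sym} compensate the derivatives of $P$, so
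\[
\begin{gathered}
|g'|\le C\eps(1+|f'|),\qquad |g''|\le C\eps(1+|f'|^2+|f''|),\\
|g'''|\le C\eps\big(1+|f'|^3+(1+|f'|)|f''|+|f'''|\big).
\end{gathered}
\]
For $j\ge1$, the function $f^{(j)}$ is, up to sign, the Hilbert transform of $g^{(j)}$ on the line. Let $\chi$ be a cutoff. The $j$-th derivative in $y_1$ of $(\chi(y)-\chi(y_1))/(y-y_1)$ is $O(\jb y^{-1}\jb{y_1}^{-2})$. Integrating by parts in the commutator, we get
\[
\|\chi f^{(j)}\|_q\le C_q\|\chi g^{(j)}\|_q+C\|g\|_\infty,\qquad 1<q<\infty .
\]
Apply this for $(j,q)=(1,8),(2,4),(3,2)$ in turn, with nested cutoffs supported in $(-1,1)$. All norms are finite by Lemma 1. At each step the highest derivative of $f$ is absorbed on the left. It follows that $g=O(\eps)$ in $H^3(-\frac34,\frac34)\subset C^{2,1/2}$. The Schauder estimate for the harmonic function $g$ finishes the proof. \fin

Put $n=1+\|P\|$. Lemma 4 always applies with $d=1/n$. Together with the maximum principle and the interior gradient estimate for $\Im h$, it gives
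\begin{equation}\label{crude}
|h'(\zeta)|\le C\eps\min\big(n,|\Im\zeta|^{-1}\big),\qquad |h|\le C\eps\log(1+n).
\end{equation}
The second bound follows by integrating the first from $\Im\zeta=-1$, where $h=O(\eps)$. For a solution of RH$(z,t)$, formulas \eqref{cj} and \eqref{closure} give
\begin{equation}\label{P0}
\|P-P^0_{z,t}\|\le C(|z|+|t|)\max_{j\le2}|c_j|\le C\eps(|z|+|t|),
\end{equation}
where $P^0_{z,t}=2\Re(ze^{i\vartheta})+4t\cos2\vartheta$. Note that $P^0_{z,t}$ has a multiple zero at $\theta$ exactly when $z=t\omega(\theta)$.

\head{Lemma 5.} \emph{There is $C_1$ such that, for small $\eps$, every solution of RH$(z,t)$ with $|z|\ge C_1(1+|t|)$ is regular. For these solutions $|c_j|\le C\eps|z|^{-1/2}$, and the first derivatives of $c_0,c_1,c_2$ in $(z,t)$ are uniformly bounded.}

\head{Proof.} Put $\varphi=\zeta+\arg z$, and take $C_1$ large and $\eps$ small. By \eqref{crude} and \eqref{P0}, $\Sigma/|z|$ is $C^1$-close to $2\cos\varphi$ in the strip $-1\le\Im\zeta\le0$. So in this strip $\Sigma'$ can vanish only near $\varphi=0,\pi$.

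On the real intervals of radius $1$ about these two points we have $\jb s\ge|z|/2$. Lemma 4 with $d=1$ gives $\Theta'=1+O(\eps)$ on the half discs of radius $\frac12$. The same holds below the strip, by \eqref{crude}. This proves regularity. The $C^1$-closeness also gives $\int\jb s^{-2}d\vartheta\le C/|z|$, and hence the bound on $c_j$.

Now vary $(z,t)$ at unit speed. Differentiating \eqref{bishop} gives
\[
\|\dot h\|_2\le C\|DX(\Re W)\|_2\,\|\dot P\|\le C\eps|z|^{-1/2}\|\dot P\| .
\]
Both $F_{s\theta}$ and $F_{ss}$ are $O(\eps\jb s^{-2})$, so $|\Im\dot a|\le C\eps\jb s^{-2}(|\dot P|+|\dot h|)$. Thus $\Im\dot a$ is $O(\eps|z|^{-1}\|\dot P\|)$ both in $L^1(\mathbb T)$ and in $L^2(|\varphi|\le1)$. The same bound follows for $\dot c_j$, and for $\dot a$ in $L^2(I)$, where $I=\{|\varphi|\le\frac12\}$. Since $Q=(\dot P+\dot b)\Theta'-\dot a\Sigma'$ and $|\Sigma'|\le C|z|$,
\[
\|Q-\dot P\|_{L^2(I)}\le C\eps\|\dot P\| .
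\]
By \eqref{Q}, $Q$ is bounded on the circle. All norms on $\mathcal P$ are equivalent, so $\|\dot P\|\le C$. \fin

The next lemma computes the limit of the RH problem near the wave front.

\head{Lemma 6.} \emph{Consider solutions of RH$(z,t)$ along a sequence $\eps\to0$, with $|z|\le C\eps^{-2}$ and $\eps^2t\to\tau\in[0,\infty)$. Suppose that real points $\vartheta_0\to\theta$ satisfy $P(\vartheta_0)\to q_0$ and $\eps P'(\vartheta_0)\to q_1$. Put}
\[
q(y)=q_0+q_1y-6\tau y^2\cos2\theta .
\]
\emph{On compact subsets of $\Im y\le0$, the functions $\eps\Sigma'(\vartheta_0+\eps y)$ converge to $q'(y)$ in $C^1$, and the functions $\Theta'(\vartheta_0+\eps y)$ converge uniformly. At any $y_0$ with $q'(y_0)=0$, the latter limit equals}
\begin{equation}\label{jac}
1-\sqrt{24\tau}\,G_\sigma\big(\theta,q(y_0)\big).
\end{equation}

\head{Proof.} By \eqref{P0}, $P+P''=-12t\cos2\vartheta+O(\eps^{-1})$ and $\eps^3P'''\to0$. Hence $P(\vartheta_0+\eps y)\to q(y)$.

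Apply Lemma 4 with $d$ equal to any fixed multiple of $\eps$. It shows that $h'(\vartheta_0+\eps y)$ is locally bounded in $C^{1,1/2}$, which proves the claim about $\Sigma'$. It also shows that the functions
\[
\eps^{-1}\big(a(\vartheta_0+\eps y)-\Re a(\vartheta_0)\big)
\]
are precompact in $C^1_{\rm loc}$. By \eqref{crude}, $h\to0$ uniformly. So by \eqref{sym}, any limit $a_*$ has bounded imaginary part with boundary values $g(y)=-A(\theta,q(y))$. This determines $a_*'$, and $\Theta'\to1+a_*'$.

If $q$ is constant, then $a_*'=0$ and $\tau\cos2\theta=0$, in agreement with \eqref{jac}. Otherwise $y_0$ is real and $q=\sigma-\gamma(y-y_0)^2$, with $\gamma=6\tau\cos2\theta\ne0$. Poisson's formula gives
\[
a_*'(y_0)=-\frac1\pi\int\frac{g'(y_0+y)}{y}\,dy=-\frac{2\gamma}\pi\int A_s(\theta,\sigma-\gamma y^2)\,dy=-\sqrt{24\tau}\,G_\sigma(\theta,\sigma).
\]
\fin

We now show that every zero of $W'$ at times $O(\eps^{-2})$ is captured by this limit. This is the step that excludes earlier breaking at the cusps.

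\head{Lemma 7.} \emph{Consider nonregular solutions of RH$(z,t)$ along a sequence $\eps\to0$, with $\eps^2t\to\tau\in[0,\infty)$. Then there is $(\theta,\sigma)$ with $\sqrt{24\tau}\,G_\sigma(\theta,\sigma)=1$, and $z/t\to\omega(\theta)$ along a subsequence.}

\head{Proof.} By Lemma 5, $|z|+n\le C\eps^{-2}$. So $h\to0$ uniformly. Let $W'(\zeta_0)=0$ with $\zeta_0=\vartheta_0-i\rho$. Put $b_0=\jb{P(\vartheta_0)}$ and define $\ell\in(0,1]$ by
\[
\ell^{-1}=\max\Big(1,\ \max_{1\le j\le4}\big(|P^{(j)}(\vartheta_0)|/b_0\big)^{1/j}\Big).
\]
Since $P^{(5)}+5P'''+4P'=0$, we have $|P^{(j)}|\le Cb_0\ell^{-j}$ for $1\le j\le4$ and $|\vartheta-\vartheta_0|\le\ell$. Hence $\jb s\ge cb_0$ for $|\vartheta-\vartheta_0|\le c\ell$, with an absolute constant $c>0$. Lemma 4 with $d=c\ell$, together with \eqref{crude}, gives
\[
|h'(\zeta_0)|\le C\eps/\max(\ell,\rho).
\]
Since $a'(\zeta_0)=-1$, it follows that $\ell,\rho\le C\eps$. Since $P'(\zeta_0)=-b'(\zeta_0)$,
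\begin{equation}\label{Pprime}
|P'(\vartheta_0)|\le C\eps\ell^{-1}+Cn\rho\le C\eps\ell^{-1}+C\eps^{-1}.
\end{equation}
Insert this, and the bounds $b_0,|P^{(j)}(\vartheta_0)|\le C\eps^{-2}$, into the definition of $\ell$. The result is
\[
\ell^{-1}\le C\eps\ell^{-1}+C\eps^{-1}b_0^{-1/2}.
\]
The first term on the right can be absorbed. As $\ell\le C\eps$, we obtain $b_0\le C$ and $\ell^{-1}\le C\eps^{-1}$.

By \eqref{Pprime}, the numbers $P(\vartheta_0)$, $\eps P'(\vartheta_0)$ and $\rho/\eps$ are therefore bounded. Along a subsequence Lemma 6 applies, with $y_0=\lim(-i\rho/\eps)$. It shows that $q'(y_0)=0$ and that \eqref{jac} vanishes. In particular $\tau>0$. Then $P(\vartheta_0)/t$ and $P'(\vartheta_0)/t$ tend to zero, and \eqref{P0} gives $z/t\to\omega(\theta)$. \fin

\subsection{Solution of the Cauchy problem and the breaking time}

\head{Proposition 3.} \emph{Let $(U,\Phi)\ne0$ be admissible. Then $G_\sigma$ attains a positive maximum, so $0<\tau_*<\infty$. For small $\eps>0$, the Cauchy problem \eqref{dds}, \eqref{data} has a unique maximal classical solution, defined on $\C\times[0,T_\eps)$. It has the following properties.}
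\begin{enumerate}
\item[(i)] \emph{It is real analytic, and it is given by \eqref{pot} and \eqref{Sdef} through RH$(z,t)$ with the datum $F^\eps$. For each $\tau<\tau_*$ and all sufficiently small $\eps$, RH$(z,t)$ has exactly one solution for every $z\in\C$ and $0\le t\le\tau\eps^{-2}$.}
\item[(ii)] \emph{$\eps^2T_\eps\to\tau_*$ as $\eps\to0$.}
\item[(iii)] \emph{We have $|u-4|+|S_z|+|V|\le C\eps$ on $\C\times[0,T_\eps)$. There is a point $z_\eps$ such that the spatial gradient of $(u,S_z,\phi)$ is unbounded near $(z_\eps,T_\eps)$. Every limit point of $z_\eps/T_\eps$ has the form $\omega(\theta_*)$, where $(\theta_*,\sigma_*)$ maximizes $G_\sigma$.}
\end{enumerate}

\head{Proof.} \emph{The constant.} The functions $A$ and $A_s$ are $O(\jb s^{-2})$. So $G$ and $G_\sigma$ are continuous, vanish where $\cos2\theta=0$, and tend to zero uniformly as $|\sigma|\to\infty$.

If $G_\sigma\le0$ everywhere, then $G=0$. For fixed $\theta$, the map $R\mapsto G$ is a Fourier multiplier of modulus $(|\nu\cos2\theta|/\pi)^{1/2}$ at frequency $\nu$. Hence $R=0$. The two terms of $R$ have opposite parity under $(\theta,s)\mapsto(\theta+\pi,-s)$, so both vanish. Injectivity of the Radon transform then gives $U=\Phi=0$, which is excluded.

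\emph{Existence.} Let $\tau<\tau_*$ and let $\eps$ be small. By Lemma 7, all points of $\mathcal P$ over the set $\C\times[0,\tau\eps^{-2}]\times\{0\}$ are regular. By Lemma 2, $\Pi$ is a covering over this simply connected set. By \eqref{closure}, the fibre over the origin is the single point $P=0$. So the covering has one sheet.

Let $T_\eps$ be the supremum of the times $T$ for which this sheet extends to a continuous family $P(z,t)$ of regular solutions on $\C\times[0,T)$. The extension is unique and real analytic, and
\[
\liminf_{\eps\to0}\eps^2T_\eps\ge\tau_* .
\]
By Proposition 1 and Lemma 5, it gives a classical solution. The bound in (iii) follows from \eqref{cj}.

At $t=0$, Proposition 2 shows that $u=u_0$ and $S_z=\partial_zS_0$ near $z=0$. By analyticity this holds for all $z$. We fix the additive constant in $F$ so that $S=S_0$. Uniqueness is Lemma 3.

\emph{Upper bound.} Suppose that $\tau>\tau_*$ and $T_\eps>t:=\tau\eps^{-2}$ along a sequence $\eps\to0$. Let $(\theta_*,\sigma_*)$ maximize $G_\sigma$. Then $\cos2\theta_*\ne0$, and we can choose $\sigma_1$ with
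\[
\sqrt{24\tau}\,G_\sigma(\theta_*,\sigma_1)<1<\sqrt{24\tau}\,G_\sigma(\theta_*,\sigma_*).
\]
Cross the front along the segment $z=t(\omega(\theta_*)+\mu e^{-i\theta_*})$, $-\sqrt\eps\le\mu\le\sqrt\eps$. By \eqref{P0},
\[
P/t=P^0_{\omega(\theta_*),1}+2\mu\cos(\vartheta-\theta_*)+O(\eps).
\]
The first term has a zero of order exactly two at $\theta_*$. So $P$ has a critical point $\vartheta_\mu=\theta_*+O(\eps)$ that depends continuously on $\mu$. Its critical value is $\sigma_\mu=t(2\mu+O(\eps))$. At the ends of the segment this value tends to $\pm\infty$. Choose a closed interval of $\mu$ on which $\sigma_\mu$ stays between $\sigma_1$ and $\sigma_*$, and takes these two values at the endpoints.

Lemma 6 holds uniformly on this interval, as we see by passing to subsequences. Thus
\[
\eps\Re\Sigma'(\vartheta_\mu+\eps y)=-12\tau y\cos2\theta_*+o(1)\quad\text{in }C^1[-1,1].
\]
This function has a unique zero $y_\mu=o(1)$, which is continuous in $\mu$. At that zero,
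\[
\Re\Theta'=1-\sqrt{24\tau}\,G_\sigma(\theta_*,\sigma_\mu)+o(1).
\]
The right side has opposite signs at the endpoints. So $\Re W'=0$ at a boundary point for some $\mu$. There $W'=(I+iDX)\Re W'=0$, which contradicts regularity. This proves $\eps^2T_\eps\to\tau_*$.

\emph{Breaking.} Fix $z_*\in\C$. The cluster set of $P(z,t)$ as $(z,t)\to(z_*,T_\eps)$ is a nonempty compact connected subset of one fibre of $\Pi$. If it contains a regular point, it consists of that point alone, because regular points are isolated in their fibre. In that case the local inverse of $\Pi$ extends the family past $(z_*,T_\eps)$.

Over the region $|z|\ge C_1(2+T_\eps)$, $0\le t\le T_\eps+1$, the map $\Pi$ is a covering by Lemma 5, so the family extends there too. If all cluster points were regular, compactness would now extend the family beyond $T_\eps$. Hence there are a nonregular $P_*$ and a sequence $(z_j,t_j)\to(z_\eps,T_\eps)$ with $P(z_j,t_j)\to P_*$.

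Suppose that the spatial gradient of $(u,S_z,\phi)$ is bounded along this sequence. Then $\partial_xP$ and $\partial_yP$ are bounded along it, by \eqref{closure}. So both functions in \eqref{Qxy} tend to zero at a zero of $W_{P_*}'$. This is impossible. The gradient is therefore unbounded, and $T_\eps$ is the lifespan.

The last claim of (iii) follows from Lemma 7, applied to $P_*$ with $\tau=\tau_*$. \fin

\head{Remark 2.} For the Gaussian hump $U=e^{-|z|^2}$, $\Phi=0$, we have $R=\frac{\sqrt\pi}8e^{-s^2/4}$. Then $G_\sigma(\theta,\sigma)=|\cos2\theta|^{1/2}G_\sigma(0,\pm\sigma)$, with the sign of $\cos2\theta$. The limit points of $z_\eps/T_\eps$ lie among $\pm2$ and $\pm2i$, the midpoints of the four arcs of the astroid.

\subsection{Longtime behavior}

Near the front, the solution has an implicit profile of Hopf type, like the one derived formally for dispersionless KP in \cite{MS2}.

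\head{Proposition 4.} \emph{Fix $0<\tau<\tau_*$, $\sigma_0\in\R$, and $\theta$ with $\cos2\theta\ne0$. Let $\sigma$ be the unique root of}
\begin{equation}\label{hopf}
\sigma-\sqrt{24\tau}\,G(\theta,\sigma)=\sigma_0 .
\end{equation}
\emph{At $t=\tau\eps^{-2}$ and $z=t\omega(\theta)+\frac12\sigma_0e^{-i\theta}$, the solution satisfies, as $\eps\to0$,}
\[
(u-4,\ S_z,\ V)=\frac{8\eps\,G(\theta,\sigma)}{\sqrt{24t}\,\cos2\theta}\,\Big(1,\ -\tfrac14e^{i\theta},\ e^{2i\theta}\Big)+o(\eps^2).
\]

\head{Proof.} By \eqref{P0}, $P/t\to P^0_{\omega(\theta),1}$. This limit has a double zero at $\theta$. Its other zeros are simple, because $\omega$ is injective on $\mathbb T$.

The part of $\int\jb P^{-1}d\vartheta$ away from $\theta$ is $O(t^{-1}\log t)$. The part near $\theta$ is $O(t^{-1/2})$, by the Morse lemma and the bound $\sup_\sigma\int\jb{\sigma-y^2}^{-1}dy<\infty$. Since $h\to0$ uniformly, \eqref{cj} gives $c_j=O(\eps^2)$. Then $P-P^0_{z,t}=O(1)$ by \eqref{P0}.

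Pass to a subsequence along which $P(\theta)$ converges, and call the limit $\sigma$. Substitute $\vartheta=\theta+\eps y$ in \eqref{cj}. Dominated convergence gives
\begin{equation}\label{climit}
\eps^{-2}c_j\to\frac{e^{ij\theta}}{2\pi}\int A(\theta,\sigma-6\tau y^2\cos2\theta)\,dy=\frac{e^{ij\theta}\,G(\theta,\sigma)}{\sqrt{24\tau}\,\cos2\theta}.
\end{equation}
Insert this in \eqref{closure}, and use $\Re(ze^{i\theta})=-2t\cos2\theta+\sigma_0/2$. We get
\[
P(\theta)-\sigma_0=c_0\big(32t\cos2\theta+4\Re(ze^{i\theta})\big)+o(1)=24t\,c_0\cos2\theta+o(1).
\]
So $\sigma$ satisfies \eqref{hopf}. The left side of \eqref{hopf} is strictly increasing for $\tau<\tau_*$, so the limit does not depend on the subsequence. The claim now follows from \eqref{pot}, \eqref{cj} and \eqref{climit}. \fin

\section{Outlook}

The following questions are not settled here.

1) Proposition 1 and Lemmas 4--7 do not use the analyticity of $F$, but the direct problem uses that of the initial data. It is open whether \eqref{life} holds for all smooth compactly supported data.

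2) We have determined the breaking time and the location of a breaking point to leading order. The local type of the singularity at fixed $\eps$ remains to be found. Equation \eqref{hopf} suggests a cube root for generic data, as conjectured in \cite{KR} for decaying data.

3) The focusing system and the zero background are not covered. In the focusing case the reality constraint relates antipodal points of the circle, so it does not define a totally real boundary condition.

\end{document}
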